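\documentclass[11pt]{amsart}
\usepackage{amssymb,url}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{main}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Ml}{\overline{\mathcal M}{}_g^{\,\ell}}
\newcommand{\Pical}{\mathcal{P}ic}
\newcommand{\zer}{\mathbf 0}
\newcommand{\bt}{\mathbf t}
\newcommand{\sC}{\mathsf C}
\newcommand{\sL}{\mathsf L}
\newcommand{\mm}{\mathfrak m}
\newcommand{\mdeg}{\operatorname{\underline{deg}}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\nero}{\textup{N\'er}}

\begin{document}

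\title{N\'eron models of $\Pic^{\zer}$ via descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chiodo's theorem that, after an $\ell$th root of the uniformizer is extracted, the N\'eron model of a Jacobian parametrises ghost-invariant line bundles of multidegree zero on a twisted curve. The scheme of these line bundles descends for every $\ell$, because the Galois group acts trivially on its special fibre. The N\'eron property then reduces to one linear equation on the dual graph. No quotient of a non-separated Picard functor is formed, and no component group needs to be computed. We also correct one point of the statement: the universal object is a separated sheaf of groups, representable over strata and over smoothings, but not over the whole stack of $\ell$-stable curves.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

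\section{Introduction}

The N\'eron model is the canonical smooth extension of an abelian variety over a discrete valuation ring $R$. For the Jacobian of a curve with a regular semistable model, Raynaud \cite{Ra} obtained it from the group of line bundles of total degree zero by dividing by the closure of the identity. The components of its special fibre form the critical group $\Kcal(\Gamma)$ of the dual graph $\Gamma$: the integer vectors of sum zero on the vertices, modulo the image of the Laplacian $\Delta$.

Raynaud's quotient depends on the smoothing, and one would like a description that makes sense over a moduli space. Caporaso \cite{Ca} gave one over $\Mbar_g$ for the torsors $\Pic^d$, when $g\ge3$ and $d-g+1$ is prime to $2g-2$. Holmes \cite{Ho} kept the group law and replaced $\Mbar_g$ by a non-proper base. Chiodo \cite{Ch} used the proper stack $\Ml$ of $\ell$-stable curves, that is, stable curves with a stabiliser $\mu_\ell$ added at each node.

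Let $\Pical^{\zer}_g\to\Ml$ be the relative Picard functor of line bundles of degree zero on every irreducible component. An $\ell$-stable curve over an algebraically closed field has, for each $\zeta\in\mu_\ell$, a \emph{ghost automorphism} $\gamma_\zeta$. It is the identity on the coarse space and is given by $(z,w)\mapsto(\zeta z,w)$ at every node $\{zw=0\}$. Chiodo removes from $\Pical^{\zer}_g$ the points moved by these automorphisms. What remains is the subfunctor
\[
\Pical^{\zer,\ell}_g\subseteq\Pical^{\zer}_g
\]
of classes $\sL$ such that $\gamma_\zeta^*\sL_s\cong\sL_s$ for all $\zeta$ and all geometric points $s$ of the base.

Let $R$ be complete, with uniformizer $\pi$, fraction field $K$, and algebraically closed residue field in which $\ell$ is invertible. Put $R_\ell=R[\varpi]/(\varpi^\ell-\pi)$. We prove the main theorem of \cite{Ch} in the following form.

\begin{main}
\textup{(1)} $\Pical^{\zer}_g$ is a smooth separated group scheme over $\Ml$, and $\Pical^{\zer,\ell}_g$ is a separated subsheaf of groups, equal to the universal Jacobian over $\Mcal_g$. It is represented by an open subgroup scheme over each stratum of curves with fixed dual graph, and over each trait whose generic point lies in $\Mcal_g$.

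\textup{(2)} Suppose that $\ell$ kills $\Kcal(\Gamma)$ for every stable graph $\Gamma$ of genus $g$. Then every trait $\Spec R\to\Mbar_g$ transversal to the boundary has a lift $\Spec R_\ell\to\Ml$ along which the pullback $\Pic^{\zer,\ell}_{R_\ell}$ of $\Pical^{\zer,\ell}_g$ descends to a group scheme $\Pic^{\zer,\ell}_R$ over $R$, and
\[
\nero(\Pic^{\zer}C_K)=\Pic^{\zer,\ell}_R,
\]
where $C_K$ is the curve over the generic point of the trait.
\end{main}

\begin{rem}
There is one difference from \cite{Ch}. There $\Pical^{\zer,\ell}_g$ is said to be locally closed in $\Pical^{\zer}_g$ and to be a group \emph{scheme} over all of $\Ml$. Taken literally, this is false for every $g\ge2$ and every $\ell$ as in (2). Proposition \ref{pro:no} shows that no scheme structure on this locus has the required restrictions to traits. Part (1) replaces that assertion. Part (2) is unchanged.
\end{rem}

\begin{rem}
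Theorem \ref{thm:local} also proves the complements in \cite[Rem.~1.2]{Ch}. For a single trait, it is necessary and sufficient that $\ell$ kill the critical group of its own dual graph. For non-transversal traits the same holds with a weighted critical group.
\end{rem}

The proof in \cite{Ch}, the only one we know of, compares two group schemes. It presents the N\'eron model as a Raynaud quotient, and finds the ghost-invariant components of $\Pic^{\zer}$ by graph cohomology. It then identifies the two component groups by an Abel theorem for graphs, and glues isomorphisms component by component. Descent comes last, as a consequence.

We descend first. The ghost action is the reduction of the Galois action of $R_\ell/R$. So the Galois group acts trivially on the special fibre of $\Pic^{\zer,\ell}_{R_\ell}$ by definition, and this alone forces descent. It remains to extend the $K$-points of the Jacobian. A line bundle of multidegree $d$ can be corrected to multidegree zero on the twisted curve exactly when
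\[
\Delta b=\ell d
\]
has an integral solution $b$, and this is the hypothesis on $\ell$. The corrected bundle is automatically ghost-invariant, since it is the unique extension of a Galois-invariant point. Thus we never need to know which components are invariant. We use neither Raynaud's theorem nor the existence of N\'eron models.

The twisted model and its Galois action are taken from \cite{Ch}. The closest precedent for the argument is Chiodo's earlier paper \cite{Ch09}, where the finite group scheme of torsion line bundles is descended when the ghosts act trivially on it. Recovering a N\'eron model from Galois invariants over a tame extension goes back to Edixhoven \cite{Ed}. Lemma \ref{lem:descent} is a standard form of tame descent, and the criterion (E) below is also used in \cite{Ch,Ch09}.

\subsection*{Structure of the paper}
Section \ref{sect:setup} sets up the curves and their Picard schemes. Section \ref{sect:neron} contains the argument over a trait. Section \ref{sect:global} deduces the theorem and then gives the counterexample to global representability.

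\section{Curves and Picard functors}\label{sect:setup}

\subsection{Assumptions and notations}
We fix $g\ge2$ and $\ell\ge1$. Moduli stacks are taken over $\ZZ[1/\ell]$, or over an algebraically closed field in which $\ell$ is invertible. The rings $R$ and $R_\ell$ are as above, $k$ is their residue field, and $K_\ell$ is the fraction field of $R_\ell$. We write $G=\Gal(K_\ell/K)=\mu_\ell$, acting by $\varpi\mapsto\zeta\varpi$.

A \emph{twisted curve} \cite{AV} is a proper flat Deligne--Mumford stack $\sC\to S$ whose coarse space $C$ is a stable curve. The map $p\colon\sC\to C$ is an isomorphism away from the nodes, and \'etale locally at a node it is
\[
\bigl[\{zw=s\}/\mu_r\bigr]\longrightarrow\{xy=s^r\},\qquad x=z^r,\quad y=w^r.
\]
Here $s$ is a function on the base, $r$ is invertible, and $\xi\in\mu_r$ acts by $(z,w)\mapsto(\xi z,\xi^{-1}w)$. The curve is \emph{$\ell$-stable} if $r=\ell$ at all nodes. Such curves form the smooth proper stack $\Ml$, in which $\Mcal_g$ is dense \cite{Ol,Ch08}.

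We use the following general results.
\begin{enumerate}
\item[(A)] On quasi-coherent sheaves $p_*$ is exact, commutes with base change, and preserves flatness over $S$. The functor $p^*$ identifies line bundles on $C$ with those line bundles on $\sC$ on whose fibres all stabilisers act trivially \cite[\S4 and Thm.~10.3]{Al}.
\item[(B)] The Picard functor of a proper flat algebraic stack $f\colon\mathsf X\to S$ with $f_*\Ocal=\Ocal_S$ universally is an algebraic space locally of finite presentation. Its obstructions lie in coherent $H^2$, so it is smooth for twisted curves. If $f$ has a section, its $T$-points are $\Pic(\mathsf X_T)/\Pic(T)$ \cite[\S\S1--3]{Br}.
\item[(C)] For a stable curve $C/S$, the multidegree zero part $\Pic^{\zer}(C/S)$ is open in the Picard functor. It is a smooth separated group scheme with connected fibres of finite type \cite[9.2/13, 9.4/1]{BLR}.
\item[(D)] An algebraic space that is separated and \'etale over a scheme is a scheme \cite[Tag 03XX]{St}.
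\item[(E)] A smooth separated group scheme $Q$ of finite type over the strictly henselian ring $R$ is the N\'eron model of $Q_K$ if and only if $Q(R)=Q(K)$ \cite[7.1/1]{BLR}.
\end{enumerate}
If $n$ kills all stabilisers, then $\sL^{\otimes n}$ comes from $C$ by (A). The multidegree $\mdeg\sL$ on a geometric fibre is $1/n$ times the multidegree of that bundle.

\subsection{The relative Picard functors}

\begin{pro}\label{pro:pic}
Let $\sC$ be a twisted curve over a noetherian scheme $S$, with stabilisers killed by an integer $n$ invertible on $S$. Let $P=\Pic^{\zer}(\sC/S)$.
\begin{enumerate}
\item[(i)] $P$ is a smooth separated group scheme with fibres of finite type.
\item[(ii)] If an automorphism $\gamma$ of $\sC$ induces the identity on $C$, then the fixed subscheme of $\gamma^*$ is open in $P$.
\end{enumerate}
\end{pro}

\begin{proof}
The character by which the stabiliser acts on a line bundle is locally constant along the nodal locus, which is proper over the base. Hence triviality of all characters is an open condition. By (A) and (C), $J=\Pic^{\zer}(C/S)$ is therefore an open subgroup of $\Pic(\sC/S)$. So $P=[n]^{-1}(J)$ is open too, and it is smooth by (B). On a geometric fibre the characters embed $P_s/J_s$ in a finite group, so $P_s$ is of finite type.

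The zero section is closed in $J$, hence is an immersion into $P$. For separatedness it suffices that its image be closed. Let $\sL$ have multidegree zero on a geometric fibre, and let $\sigma$ be a nonzero section. On each component, $\sigma^n$ vanishes everywhere or nowhere. As the fibre is reduced and connected, $\sigma$ vanishes nowhere. Thus $\sL$ is trivial if and only if $h^0(p_*\sL)>0$, which is a closed condition by (A) and semicontinuity.

The homomorphism $[n]\colon P\to J$ is invertible on Lie algebras, hence \'etale. By (D), $P$ is a scheme. Finally, $\gamma^*-1$ vanishes on $J\supseteq nP$, so it takes values in the \'etale group $P[n]$. The zero section of an \'etale group is open, and (ii) follows.
\end{proof}

\subsection{The regular twisted model}\label{sect:model}
Let $C$ be a stable curve over $R$ with $C_K$ smooth. Let $\Gamma$ be the dual graph of $C_k$, with vertex set $V$. A node $e$ has local equation $xy=\pi^{t_e}$. The trait is \emph{transversal} when all the thicknesses $t_e$ are $1$, that is, when $C$ is regular. Only this case is needed for the main theorem. In general we assume the $t_e$ invertible in $k$, as is needed for the stacks below to be Deligne--Mumford.

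As in \cite[\S2.2]{Ch}, let $\sC(\ell)$ be the twisted curve over $R_\ell$ with coarse space $C\otimes R_\ell$ obtained by gluing in, at each node $e$, the chart
\[
\bigl[\{zw=\varpi\}/\mu_{\ell t_e}\bigr],\qquad x=z^{\ell t_e},\quad y=w^{\ell t_e}.
\]
It is regular, so the components $\sC_v$ of its special fibre are Cartier divisors. By Hensel's lemma, $C$ and $\sC(\ell)$ have sections through the smooth locus of every component. In particular, points of their Picard functors are represented by line bundles.

For $v\in V$ put
\[
\Delta v=\sum_{u\ne v}\ \sum_{e\text{ joining }v\text{ to }u}\frac{v-u}{t_e}\ \in\QQ^V.
\]
A node $e$ joining $\sC_v$ to another component $\sC_u$ is a transverse intersection with stabiliser of order $\ell t_e$. It contributes $1/(\ell t_e)$ to the degree of $\Ocal(\sC_v)$ on $\sC_u$. The total degree of $\Ocal(\sC_v)$ is zero, so
\begin{equation}\label{eq:twist}
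\mdeg\Ocal\Bigl(\sum_v b_v\sC_v\Bigr)=-\frac1\ell\,\Delta b\qquad(b\in\ZZ^V).
\end{equation}

Let $\Lambda\subset\QQ^V$ be the group generated by the vectors $(v-u)/t_e$, where $e$ joins $v$ to $u$. The \emph{weighted critical group} is
\[
\Kcal_{\bt}(\Gamma)=\Lambda/\Delta\ZZ^V.
\]
Since $\Gamma$ is connected, $\Lambda$ contains all integer vectors of sum zero. In the transversal case it consists of these vectors, and $\Kcal_{\bt}(\Gamma)=\Kcal(\Gamma)$.

\subsection{The Galois action}\label{sect:action}
From now on $P=\Pic^{\zer}(\sC(\ell)/R_\ell)$ and $J_K=\Pic^{\zer}C_K$. The action of $\zeta\in G$ on $C\otimes R_\ell$ lifts to $\sC(\ell)$. There is nothing to do away from the nodes, and on each chart we take
\[
(z,w,\varpi)\longmapsto(\zeta z,w,\zeta\varpi),
\]
which fixes $x$ and $y$ and commutes with $\mu_{\ell t_e}$. On the special fibre this is the ghost automorphism $\gamma_\zeta$.

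By transport of structure we get automorphisms of $P$ which cover those of $R_\ell$ and respect the group law. On the generic fibre $J_K\otimes K_\ell$ they are the usual Galois action. Since $P$ is flat and separated, they therefore define an action of $G$ on $P$.

By Proposition \ref{pro:pic}(ii) the fixed subscheme $P_k^G$ is open in $P_k$. So
\[
\Pic^{\zer,\ell}_{R_\ell}:=P_{K_\ell}\cup P_k^G
\]
is a $G$-stable open subgroup scheme of $P$, and $G$ acts trivially on its special fibre. It is smooth and separated. It is of finite type because its two fibres are.

\section{The N\'eron model of the Jacobian}\label{sect:neron}

\subsection{Descent}

\begin{lem}\label{lem:descent}
Let $X$ be a flat $R_\ell$-scheme with an action of $G$ covering the action on $R_\ell$. Suppose that $X$ is covered by $G$-stable affine opens and that $G$ acts trivially on $X_k$. Then $Q=X/G$ satisfies $X=Q\otimes_RR_\ell$, and $Q(T)=X(T\otimes_RR_\ell)^G$ for every $R$-scheme $T$.
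\end{lem}

\begin{proof}
For the first claim we may take $X=\Spec A$. Write $A=A_0\oplus\dots\oplus A_{\ell-1}$, where $\zeta$ acts on $A_i$ by $\zeta^i$. Then $\varpi\in A_1$. The action on $A/\varpi A$ is trivial, so for $0<i<\ell$ we have $A_i\subseteq\varpi A$, and hence $A_i=\varpi A_{i-1}$. As $\varpi$ is not a zero divisor,
\[
A=A_0\oplus\varpi A_0\oplus\dots\oplus\varpi^{\ell-1}A_0=A_0\otimes_RR_\ell.
\]
For the second claim, note that $T=(T\otimes R_\ell)/G$. So $R$-morphisms $T\to Q$ correspond to invariant $R$-morphisms $T\otimes R_\ell\to Q$, that is, to equivariant $R_\ell$-morphisms $T\otimes R_\ell\to X$.
\end{proof}

Since $P$ is separated, we regard $P(R_\ell)$ as a $G$-stable subgroup of $J_K(K_\ell)$.

\begin{pro}\label{pro:descent}
For every $\ell$, the group scheme $\Pic^{\zer,\ell}_{R_\ell}$ descends to a smooth separated group scheme $\Pic^{\zer,\ell}_R$ of finite type over $R$, with generic fibre $J_K$. Moreover
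\begin{equation}\label{eq:points}
\Pic^{\zer,\ell}_R(R)=J_K(K)\cap P(R_\ell).
\end{equation}
\end{pro}

\begin{proof}
Put $X=\Pic^{\zer,\ell}_{R_\ell}$. Its generic fibre is covered by pullbacks of affine opens of $J_K$. A point of $X_k$ is fixed, so the intersection of the $G$-translates of an affine neighbourhood is again a neighbourhood. It is $G$-stable, and it is affine because $X$ is separated.

Thus Lemma \ref{lem:descent} applies, and we set $\Pic^{\zer,\ell}_R=X/G$. The formula for its $T$-points gives the group law and identifies the generic fibre. Smoothness, separatedness and finite type descend along $R\to R_\ell$. A $G$-invariant section of $P$ specialises into $P_k^G$, so it lies in $X$. Hence
\[
(X/G)(R)=X(R_\ell)^G=P(R_\ell)^G=J_K(K)\cap P(R_\ell).\qedhere
\]
\end{proof}

\subsection{The N\'eron property}

\begin{thm}\label{thm:local}
$\Pic^{\zer,\ell}_R$ is the N\'eron model of $J_K$ if and only if $\ell$ kills $\Kcal_{\bt}(\Gamma)$.
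\end{thm}

\begin{proof}[Proof for transversal traits]
By (E) and \eqref{eq:points}, we must decide when $J_K(K)\subseteq P(R_\ell)$.

Take a line bundle of degree zero on $C_K$. As $C$ is regular, it extends to a line bundle $L$ on $C$, of some multidegree $d\in\Lambda$. Every $d\in\Lambda$ occurs in this way, as one sees by taking combinations of sections. Let $q\colon\sC(\ell)\to C$ be the projection. As $\sC(\ell)$ is regular, the extensions of $L_{K_\ell}$ to $\sC(\ell)$ are the bundles
\[
q^*L\otimes\Ocal\Bigl(\sum_vb_v\sC_v\Bigr),\qquad b\in\ZZ^V.
\]
By \eqref{eq:twist} their multidegrees are $d-\frac1\ell\Delta b$. So $L_K$ lies in $P(R_\ell)$ if and only if $\ell d\in\Delta\ZZ^V$. This holds for all $L$ if and only if $\ell\Lambda\subseteq\Delta\ZZ^V$.
\end{proof}

\begin{proof}[Proof for arbitrary thicknesses]
Replace $C$ by the regular stack $\sC(1)$, and let $q\colon\sC(\ell)\to\sC(1)$ be given on the charts by $(z,w)\mapsto(z^\ell,w^\ell)$. This map is the identity on the coarse special fibre, so it preserves multidegrees. The argument above applies once we know that the multidegrees of line bundles of total degree zero on $\sC(1)$ form exactly $\Lambda$. By (B) and Hensel's lemma, it is enough to check this on the special fibre.

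We use the same generators as \cite[Prop.~3.2]{Ch}. At a node $e$, consider the meromorphic function equal to $z$ on one branch and to $w^{-1}$ on the other. It is an eigenfunction of $\mu_{t_e}$, so it defines a Cartier divisor supported at $e$. The associated line bundle $\mathsf M_e$ has multidegree $(v-u)/t_e$, where $v$ and $u$ carry the two branches. Its character at $e$ generates the character group, and its other characters are trivial. By (A), every line bundle is a product of powers of the $\mathsf M_e$ and a pullback from $C_k$. Pullbacks have integer multidegree, and $\Lambda$ contains the integer vectors of sum zero. This proves the claim.
\end{proof}

\section{A universal group}\label{sect:global}

\subsection{Proof of the main theorem}\label{sect:proof}
(1) Proposition \ref{pro:pic}(i), applied on \'etale charts of $\Ml$ with $n=\ell$, gives the assertion on $\Pical^{\zer}_g$. Ghost invariance is a condition on geometric points, and it is preserved by tensor products and duals. So $\Pical^{\zer,\ell}_g$ is a subsheaf of groups. Its diagonal is a base change of that of $\Pical^{\zer}_g$, hence a closed immersion. Over $\Mcal_g$ the ghosts are trivial, and we get the universal Jacobian.

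Over a reduced stratum all charts have the form $zw=0$. So the $\gamma_\zeta$ are defined on the whole family, \'etale locally on the stratum. By Proposition \ref{pro:pic}(ii) the invariant locus is open there. Now let $S\to\Ml$ be any morphism such that
\begin{equation}\label{eq:closed}
\text{the preimage of each boundary stratum is closed in $S$.}
\end{equation}
Over $S$ the non-invariant locus is a finite union of closed sets. Its complement is an open subgroup scheme representing the pullback of $\Pical^{\zer,\ell}_g$. Strata satisfy \eqref{eq:closed}, and so do traits with generic point in $\Mcal_g$.

(2) For a transversal trait, $\sC(\ell)$ is $\ell$-stable with coarse space $C\otimes R_\ell$, so it defines the lift. The pullback of $\Pical^{\zer,\ell}_g$ is the scheme $\Pic^{\zer,\ell}_{R_\ell}$ of \S\ref{sect:action}, because $G$ acts on the special fibre by the ghosts. It descends by Proposition \ref{pro:descent}, and the result is the N\'eron model by Theorem \ref{thm:local}.\qed

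\subsection{Failure of representability over $\Ml$}
Let $C_0$ consist of two smooth curves, of genera $0$ and $g-2$, meeting at three points. It is stable of genus $g$, and its critical group is $\ZZ/3$. So the hypothesis of part (2) of the theorem forces $3\mid\ell$. Note also that the lift of a transversal trait is unique up to isomorphism, because $\Ml$ is separated.

\begin{pro}\label{pro:no}
Suppose that $3\mid\ell$. No morphism $H\to\Pical^{\zer}_g$, representable by algebraic spaces, has both of the following properties:
\begin{enumerate}
\item[(a)] its image consists of ghost-invariant line bundles;
\item[(b)] along the lift of each transversal trait it becomes the inclusion $\Pic^{\zer,\ell}_{R_\ell}\subseteq P$.
\end{enumerate}
In particular $\Pical^{\zer,\ell}_g$ is not representable over $\Ml$, and its set of points is not locally closed in $\Pical^{\zer}_g$.
\end{pro}

\begin{proof}
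We first deform an invariant line bundle to a non-invariant one. Let $A=k[[s_1,s_2,s_3]]$, with maximal ideal $\mm$. By the description of versal deformations in \cite{Ol} (see \cite[\S2.4]{Ch08}), there is an $\ell$-stable curve $\sC_A$ with chart $zw=s_i$ at the $i$th node, whose coarse space comes from a deformation of $C_0$ over $k[[s_1^\ell,s_2^\ell,s_3^\ell]]$. For $\lambda\in(k^\times)^3$, the \emph{line} $s_i=\lambda_i\varpi$ is the lift of the transversal trait $s_i^\ell=\lambda_i^\ell\pi$ over $R=k[[\pi]]$.

On one of these traits choose $L$ of multidegree $v_1-v_2$, where $v_1,v_2$ are the two vertices. Since $\Delta v_1=3(v_1-v_2)$, the bundle $q^*L\otimes\Ocal(\frac\ell3\sC_{v_1})$ has multidegree zero. It is a $G$-invariant section of $P$, so its special fibre $\sL_0$ is ghost-invariant. Its character at each node is $a=\pm\ell/3$. By smoothness of $\Pical^{\zer}_g$, we can extend $\sL_0$ to a line bundle $\sL$ on $\sC_A$ of multidegree zero on all fibres.

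Let $\eta$ be a geometric generic point of $\{s_1=0\}$. The curve $\sC_\eta$ is irreducible with one node, where $\sL_\eta$ still has character $a$. We compute $\mathsf T=\gamma_\zeta^*\sL_\eta\otimes\sL_\eta^{-1}$, as in \cite[\S2.5]{Ch08}. Away from the node $\gamma_\zeta$ is the identity, which trivialises $\mathsf T$. On the chart, $\sL_\eta$ has a generator $\tau$ such that $z^{-a}\tau$ and $w^a\tau$ are $\mu_\ell$-invariant on the two punctured branches. Pulling these sections back shows that the trivialisation equals $\zeta^{-a}\gamma_\zeta^*\tau/\tau$ on one branch and $\gamma_\zeta^*\tau/\tau$ on the other. So $\mathsf T$ comes from the trivial bundle on the normalisation of $C_\eta$, glued by the factor $\zeta^{\pm a}$. For primitive $\zeta$ this factor is not $1$. As the normalisation is connected, $\mathsf T$ is nontrivial. Hence $\sL_\eta$ is not ghost-invariant.

Now suppose that $H$ exists, and let $Z\to\Spec A$ be its pullback along $\sL$. Since $\sL_0$ is invariant, (b) shows that $Z\to\Spec A$ becomes an isomorphism over every line. In particular its closed fibre is $\Spec k$. Let $B$ be the strictly henselian local ring of $Z$ at that point. From $B/\mm B=k$ we see that
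\[
A/\mm^j\longrightarrow B/\mm^jB
\]
is surjective for every $j$. It is also injective. Indeed, every line factors through $\Spec B$, so if $f\in A$ maps into $\mm^jB$, then $\varpi^j$ divides $f(\lambda\varpi)$ for all $\lambda\in(k^\times)^3$. This forces $f\in\mm^j$. Passing to the limit gives an $A$-algebra map $B\to A$, hence a section of $Z$. So $\sL_\eta$ lies in the image of $H$, contradicting (a).

Finally, the points of $\Pical^{\zer,\ell}_g$ are dense in $\Pical^{\zer}_g$, since they include everything over $\Mcal_g$. If they formed a locally closed set, it would be open, and that open substack would satisfy (a) and (b).
\end{proof}

\subsection{Comparison with other approaches}
Proposition \ref{pro:no} is in line with a result of Holmes, Molcho, Orecchia and Poiret \cite{HMOP}. Using logarithmic Picard groups, they show that over $\Mbar_g$ itself the only smooth separated group model of the universal Jacobian is $\Pic^{\zer}$.

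As in Holmes's construction \cite{Ho}, one does obtain a single group scheme by giving up properness of the base. For $m\ge1$, take the open substack of $\Ml$ of curves with at most $m$ nodes. Blow up the locus with exactly $m$ nodes, and remove the strict transform of the boundary. Glue the resulting stacks along $\Mcal_g$ to get $\mathcal B\to\Ml$. This morphism satisfies \eqref{eq:closed}, so over $\mathcal B$ the functor $\Pical^{\zer,\ell}_g$ is a smooth separated group scheme. The lift of every transversal trait factors through $\mathcal B$, because all its smoothing parameters have valuation one. For $\ell$ as in part (2), this group scheme therefore restricts on each such lift to the pullback of the N\'eron model.

\end{document}
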